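# A short proof of the limit theorem for splitting trees with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Individuals have i.i.d. lifetimes, give birth at rate $b$, and immigrate at rate $\theta$. Richard proved that the population size is negative binomial, that in the supercritical case it converges almost surely to a Gamma variable after rescaling, and that the proportions of the surviving families converge to a GEM$(\theta/b)$ sequence. No moment assumption on the lifetimes is needed. We give a short proof starting from the definition of the model. One linear renewal equation is applied first to the generating function and then to the sample path. No theorem on branching processes or Lévy processes is used, nor is the renewal theorem.

## 1. The theorem and its history

Fix $b,\theta>0$ and a random lifetime $\zeta\in(0,\infty]$ with $1<b\,\mathbb E\zeta\le\infty$. Individuals behave independently. Each has a lifetime distributed as $\zeta$, during which it gives birth to single children at the times of a Poisson process of rate $b$. An individual born at time $s$ with lifetime $r$ is alive on $[s,s+r)$. Let $X(t)$ be the number alive at time $t$ in a *family* (a splitting tree) founded by one individual born at time $0$. The family *survives* if $X(t)>0$ for all $t$.

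Write $\hat g(\lambda)=\int_0^\infty e^{-\lambda t}g(t)\,dt$, and set
$$
h(t)=b\,\mathbb P(\zeta>t),\qquad
\psi(\lambda)=\lambda-b\,\mathbb E[1-e^{-\lambda\zeta}]=\lambda\,(1-\hat h(\lambda))\quad(\lambda>0).
$$
On $(0,\infty)$ the function $\hat h$ is smooth and decreases strictly from $b\,\mathbb E\zeta$ to $0$. So $\psi$ has a unique positive zero $\eta$. Put
$$
c=\psi'(\eta)=-\eta\,\hat h'(\eta)\in(0,\infty),\qquad \alpha=\theta/b .
$$
The *scale function* $W$ is the continuous function on $[0,\infty)$ with $\hat W=1/\psi$ on $(\eta,\infty)$. We construct it in Section 2.

Immigrants arrive at the times $T_1<T_2<\cdots$ of a Poisson process of rate $\theta$. They found families with sizes $Z^i(t)=X^i(t-T_i)\mathbf 1_{\{t\ge T_i\}}$, where the $X^i$ are i.i.d. copies of $X$, independent of the arrival times. Let $I(t)=\sum_iZ^i(t)$. Let $T^{(1)}<T^{(2)}<\cdots$ be the arrival times of the surviving families, and $Z^{(1)},Z^{(2)},\dots$ their sizes. We write $\Gamma(a,c)$ for the Gamma law with shape $a$ and rate $c$.

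**Theorem 1** (Richard [9, Proposition 2.2, Theorems 2.3 and 2.4]).

**(i)** *$I(t)$ is negative binomial:*
$$\mathbb E z^{I(t)}=\big(z+(1-z)W(t)\big)^{-\alpha},\qquad 0\le z\le1 .$$

**(ii)** *The $T^{(i)}$ form a Poisson process of rate $\alpha\eta$. There are i.i.d. exponential variables $E_i$ of rate $c$, independent of this process, such that almost surely*
$$
e^{-\eta t}Z^{(i)}(t)\to e^{-\eta T^{(i)}}E_i\quad\text{for all } i,\qquad
e^{-\eta t}I(t)\to I_\infty:=\sum_{i\ge1}e^{-\eta T^{(i)}}E_i .
$$
*The law of $I_\infty$ is $\Gamma(\alpha,c)$.*

**(iii)** *Almost surely, $I(t)^{-1}(Z^{(1)}(t),Z^{(2)}(t),\dots)\to(P_1,P_2,\dots)$. The limit is* GEM$(\alpha)$*, that is, $P_k=B_k\prod_{j<k}(1-B_j)$ with $B_1,B_2,\dots$ i.i.d.* Beta$(1,\alpha)$.

### Previous proofs

Kendall [4] proved (i) for exponential lifetimes, and Tavaré [10] proved (ii) and (iii) for immortal individuals. Jagers [3] proved almost sure convergence with immigration under a finite offspring variance, which here means $\mathbb E\zeta^2<\infty$. See also Olofsson [8] on general branching processes with immigration.

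Richard's proof of the full theorem has three substantial inputs.

1. The law of $X(t)$ comes from Lambert's theorem [5] that the contour of the tree is a Lévy process, together with the two-sided exit formula. The growth of $W$ is obtained by a Tauberian argument.
2. The almost sure convergence of $e^{-\eta t}X(t)$ comes from Nerman's strong law for general branching processes [7].
3. To sum over families, Richard proves $\mathbb E(\log^+J)^2<\infty$, where $J=\sup_t e^{-\eta t}X(t)$. This is the longest step. It uses a spine decomposition into three processes, several maximal inequalities, and a concatenation of renewal processes.

The simplest alternative to step 2 that I know is due to Champagnat and Henry [1, Section 7]. It starts from the contour description, uses the individuals with infinite descent, and compares the fluctuations of $X$ with those of a Yule process. Henry [2] builds on this to prove a central limit theorem for one family.

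### What is new

The contribution is the proof, which removes all three inputs.

* A substitution makes the equation for the generating function linear. Its solution gives the law of $X(t)$, the survival probability and the growth of $W$ (Lemmas 2 and 3). This replaces step 1.
* One variance identity gives both the almost sure convergence and the stronger bound $\mathbb EJ^2<\infty$ (Proposition 4). This replaces steps 2 and 3 together.

Besides basic integration theory, we use only elementary properties of Poisson processes, uniqueness of Laplace transforms, and the beta–gamma identity. Section 6, which is not needed for Theorem 1, recovers Richard's two other models. For the last of them it replaces his moment hypothesis by a necessary and sufficient one.

Several ideas are borrowed. Writing a path as the solution of a renewal equation with noise is familiar for Hawkes processes (see [12, Section 5.4] for the supercritical case), and Xu [11] used it for scaling limits of general branching processes. Passing from a subsequence to all times by monotonicity is a classical device for strong laws. Summing over families by dominated convergence follows [9].

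## 2. The renewal equation

Write $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$. Let $N(t)$ be the number of members of a family born by time $t$, including the founder. Let $X_k(t)$ and $N_k(t)$ be the contributions of generation $k$ to $X(t)$ and $N(t)$. Thus $X_0(t)$ is the indicator that the founder is alive, and $N_0=1$.

Let $\mathcal F_k$ be generated by the birth times and lifetimes in generations $0,\dots,k$. Given $\mathcal F_k$, the births of generation $k+1$ form a Poisson process of intensity $bX_k(s)\,ds$, marked by independent lifetimes. Hence, given $\mathcal F_k$,
$$
X_{k+1}(t)\sim\mathrm{Poisson}\big((h*X_k)(t)\big),\qquad
N_{k+1}(t)\sim\mathrm{Poisson}\Big(b\int_0^tX_k\Big).\tag{1}
$$
Set $m(t)=\mathbb EX(t)$ and $W(t)=\mathbb EN(t)$. Taking means in (1) and summing over $k$ gives
$$
b\,m=\sum_{k\ge1}h^{*k},\qquad W(t)=1+b\int_0^tm .\tag{2}
$$
These are locally bounded because $h^{*k}(t)\le b^kt^{k-1}/(k-1)!$. In particular $N(t)<\infty$ almost surely, so $X$ has right-continuous, locally bounded paths. By (2),
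$$
\hat W(\lambda)=\frac1\lambda\sum_{k\ge0}\hat h(\lambda)^k=
\begin{cases}1/\psi(\lambda),&\lambda>\eta,\\ \infty,&0<\lambda\le\eta.\end{cases}\tag{3}
$$
So $W$ is the scale function.

For locally bounded measurable functions $y$ and $a$,
$$
y=a+h*y\quad\Longrightarrow\quad y=a+b\,m*a .\tag{4}
$$
Indeed, iterate the equation and note that the remainder $h^{*k}*y$ tends to $0$. If $a$ is constant, the conclusion reads $y=aW$.

## 3. The law of one family

**Lemma 2.** *Fix $z\in[0,1)$ and let $q(t)=1-\mathbb Ez^{X(t)}$. Then*
$$
\exp\Big(b\int_0^tq\Big)=z+(1-z)W(t),\qquad
q(t)=\frac{(1-z)\,m(t)}{z+(1-z)W(t)} .\tag{5}
$$

*Proof.* Put $H(t)=\exp(b\int_0^tq)$ for $t\ge0$, and $H(t)=z$ for $-\infty\le t<0$. The founder's children start independent copies of the family. Conditioning on the founder's lifetime and using the exponential formula for Poisson processes, we get
$$
1-q(t)=\mathbb E\Big[z^{\mathbf 1_{\{\zeta>t\}}}\exp\Big(-b\int_0^{\zeta\wedge t}q(t-s)\,ds\Big)\Big]
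=\frac{\mathbb E\,H(t-\zeta)}{H(t)} .
$$
Let $K=H-z$, which vanishes at negative times. The last display says that $q(t)H(t)=\mathbb E[K(t)-K(t-\zeta)]$. Since $H(t)=1+b\int_0^tqH$, it follows that
$$
K(t)=1-z+b\,\mathbb E\int_{(t-\zeta)^+}^tK(s)\,ds=1-z+(h*K)(t).
$$
By (4), $K=(1-z)W$, which is the first identity. Its logarithmic right derivative gives the second, since $q$ and $m$ are right-continuous by dominated convergence. ∎

**Lemma 3.** *A family survives with probability $\eta/b$. Moreover $m(t)\le W(t)\le e^{\eta t}/c$, and as $t\to\infty$,*
$$
e^{-\eta t}W(t)\to\frac1c,\qquad e^{-\eta t}m(t)\to\frac{\eta}{bc}.
$$

*Proof.* Since $0$ is absorbing, $\pi(t)=\mathbb P(X(t)>0)$ decreases to the survival probability $\pi_\infty$. Taking $z=0$ in (5) gives
$$
W(t)=\exp\Big(b\int_0^t\pi\Big),\qquad m=\pi W .
$$
Thus $t^{-1}\log W(t)\to b\pi_\infty$, so $\hat W(\lambda)$ is finite for $\lambda>b\pi_\infty$ and infinite for $\lambda<b\pi_\infty$. By (3), $b\pi_\infty=\eta$.

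Consequently $w(t)=e^{-\eta t}W(t)=\exp\big(b\int_0^t(\pi-\pi_\infty)\big)$ is nondecreasing. By monotone convergence and (3),
$$
w(\infty)=\lim_{\varepsilon\downarrow0}\int_0^\infty e^{-s}w(s/\varepsilon)\,ds
=\lim_{\varepsilon\downarrow0}\frac{\varepsilon}{\psi(\eta+\varepsilon)}=\frac1c .
$$
The claims about $m$ follow from $m=\pi W$. ∎

## 4. The path of one family

**Proposition 4.** *The limit $Y=\lim_{t\to\infty}e^{-\eta t}X(t)$ exists almost surely, and $J=\sup_{t\ge0}e^{-\eta t}X(t)$ satisfies $\mathbb EJ^2<\infty$. On extinction $Y=0$. Conditionally on survival, $Y$ is exponential of rate $c$.*

*Proof.* **Step 1: the noise.** Define
$$
R(t)=X(t)-(h*X)(t),\qquad Q(t)=N(t)-b\int_0^tX .
$$
Applying (4) to each path, and then (2), gives
$$
X=R+b\,m*R,\qquad N=Q+b\,W*R .\tag{6}
$$
Fix $t$ and split by generations:
$$
R(t)=X_0(t)+\sum_{k\ge0}\big(X_{k+1}(t)-(h*X_k)(t)\big).
$$
By (1), the $k$th summand has mean zero given $\mathcal F_k$ and has second moment $\mathbb EX_{k+1}(t)$. It is $\mathcal F_{k+1}$-measurable, so all the terms are orthogonal. Also $X_0(t)^2=X_0(t)$. The same reasoning applies to $Q(t)=1+\sum_{k\ge0}\big(N_{k+1}(t)-b\int_0^tX_k\big)$. Therefore
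$$
\mathbb ER(t)^2=m(t),\qquad \mathbb EQ(t)^2=W(t).\tag{7}
$$
By Lemma 3, both $e^{-\eta t}R(t)$ and $e^{-\eta t}Q(t)$ have $L^2$ norm at most $c^{-1/2}e^{-\eta t/2}$. Let $t_n=\sqrt n$. By Minkowski's inequality,
$$
V=\int_0^\infty e^{-\eta s}|R(s)|\,ds+\sum_{n\ge0}e^{-\eta t_n}\big(|R(t_n)|+|Q(t_n)|\big)
$$
belongs to $L^2$.

**Step 2: convergence.** Fix a path with $V<\infty$. For $g=m$ or $g=W$,
$$
e^{-\eta t}(g*R)(t)=\int_0^t\big[e^{-\eta(t-s)}g(t-s)\big]\,e^{-\eta s}R(s)\,ds .
$$
By Lemma 3, the bracket lies in $[0,1/c]$ and converges as $t\to\infty$. So the integral has absolute value at most $V/c$, and it converges by dominated convergence. Also $e^{-\eta t_n}R(t_n)$ and $e^{-\eta t_n}Q(t_n)$ tend to $0$. By (6), both $e^{-\eta t_n}X(t_n)$ and $e^{-\eta t_n}N(t_n)$ converge, and
$$
e^{-\eta t_n}N(t_n)\le(1+b/c)\,V .\tag{8}
$$

The number of births $N$ and the number of deaths $N-X$ are nonnegative and nondecreasing. If $A$ is either of them, then
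$$
e^{-\eta t_{n+1}}A(t_n)\le e^{-\eta t}A(t)\le e^{-\eta t_n}A(t_{n+1})\qquad(t_n\le t\le t_{n+1}).
$$
Since $t_{n+1}-t_n\to0$, the two outer terms have the same limit. So $e^{-\eta t}A(t)$ converges, and by subtraction so does $e^{-\eta t}X(t)$. Since $X\le N$ and $t_{n+1}-t_n\le1$, the upper bound and (8) give $J\le e^\eta(1+b/c)V$. Hence $J\in L^2$.

**Step 3: the limit law.** For $u>0$, put $z=\exp(-ue^{-\eta t})$ in (5) and let $t\to\infty$. Since $1-z\sim ue^{-\eta t}$, Lemma 3 gives
$$
\mathbb E[1-e^{-uY}]=\frac{u\eta/(bc)}{1+u/c}=\frac\eta b\cdot\frac{u}{u+c}.
$$
Clearly $Y=0$ on extinction. Dividing by the survival probability $\eta/b$ gives $\mathbb E[e^{-uY}\mid\text{survival}]=c/(u+c)$. ∎

Identity (7) explains why no moment of $\zeta$ is needed. The total number of children of an individual may have infinite variance, but the only variances we meet are those of the Poisson variables in (1), and these equal their means.

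## 5. Proof of Theorem 1

**(i)** The case $z=1$ is trivial. For $z<1$, the exponential formula and (5) give
$$
\mathbb Ez^{I(t)}=\exp\Big(-\theta\int_0^tq\Big)=\big(z+(1-z)W(t)\big)^{-\alpha}.
$$

**(ii)** Let $Y_i$ and $J_i$ be the variables of Proposition 4 for $X^i$. Then $e^{-\eta t}Z^i(t)\to e^{-\eta T_i}Y_i$ almost surely, and $e^{-\eta t}Z^i(t)\le e^{-\eta T_i}J_i$ for all $t$. These bounds are almost surely summable, because
$$
\mathbb E\sum_{i\ge1}e^{-\eta T_i}J_i=\mathbb EJ\int_0^\infty\theta e^{-\eta s}\,ds=\frac\theta\eta\,\mathbb EJ<\infty .\tag{9}
$$
By dominated convergence for series, almost surely
$$
\big(e^{-\eta t}Z^i(t)\big)_{i\ge1}\longrightarrow\big(e^{-\eta T_i}Y_i\big)_{i\ge1}\quad\text{in }\ell^1 .\tag{10}
$$
Extinct families contribute $0$ to the limit. By Poisson thinning, Lemma 3 and Proposition 4, the surviving families arrive as a Poisson process of rate $\theta\eta/b=\alpha\eta$. Their values of $Y$, which we call $E_1,E_2,\dots$, are i.i.d. exponential of rate $c$ and independent of that process. Summing the coordinates in (10) gives $e^{-\eta t}I(t)\to I_\infty$.

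Finally, put $z=\exp(-ue^{-\eta t})$ in (i) and let $t\to\infty$. This gives $\mathbb Ee^{-uI_\infty}=(1+u/c)^{-\alpha}$, so $I_\infty\sim\Gamma(\alpha,c)$.

**(iii)** Since $0<I_\infty<\infty$, (10) shows that the proportions converge almost surely, even in $\ell^1$, to $P_k=e^{-\eta T^{(k)}}E_k/I_\infty$.

To find their law we use the beta–gamma identity: if $U\sim\Gamma(a,c)$ and $U'\sim\Gamma(a',c)$ are independent, then $U/(U+U')$ is Beta$(a,a')$ and is independent of $U+U'$.

Put $T^{(0)}=0$ and $\tau_k=T^{(k)}-T^{(k-1)}$, and define
$$
S_k=\sum_{i\ge k}e^{-\eta(\tau_k+\dots+\tau_i)}E_i=e^{-\eta\tau_k}(E_k+S_{k+1}),\qquad
B_k=\frac{E_k}{E_k+S_{k+1}} .
$$
Then $B_k=P_k/\sum_{i\ge k}P_i$, and so $P_k=B_k\prod_{j<k}(1-B_j)$. The pairs $(\tau_k,E_k)$ are i.i.d. Hence $S_{k+1}$ is independent of $E_k$ and has the law $\Gamma(\alpha,c)$ of $S_1=I_\infty$. Thus $B_k$ is Beta$(1,\alpha)$.

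It remains to prove independence. We show by induction on $n$ that $S_1,B_1,\dots,B_n$ are independent, the case $n=0$ being trivial. By the case $n-1$ applied to the pairs of index at least $2$, the variables
$$\tau_1,\ E_1,\ S_2,\ B_2,\dots,B_n$$
are independent. By the beta–gamma identity, so are
$$\tau_1,\ E_1+S_2,\ B_1,\ B_2,\dots,B_n .$$
Since $S_1$ is a function of the first two, the induction is complete. ∎

## 6. The other two models of [9]

### Model II

Give each immigrant, independently, type $j\ge1$ with probability $p_j>0$. Types are inherited. Let $I_j(t)$ be the number of type $j$ individuals alive at time $t$.

**Corollary 5** ([9, Theorem 2.5]). *Almost surely $I_j(t)/I(t)\to B'_j\prod_{i<j}(1-B'_i)$ for all $j$, where the $B'_j$ are independent with laws* Beta$(\alpha p_j,\alpha\sum_{i>j}p_i)$.

*Proof.* By thinning and Theorem 1, the limits $L_j=\lim e^{-\eta t}I_j(t)$ exist and are independent with laws $\Gamma(\alpha p_j,c)$. By (10), $\sum_jL_j=I_\infty$. Put $S'_j=\sum_{i\ge j}L_i$, which has law $\Gamma(\alpha\sum_{i\ge j}p_i,c)$, and $B'_j=L_j/(L_j+S'_{j+1})$. Then $L_j/I_\infty$ is the stated product, and $B'_j$ has the stated law. The induction in (iii), run for all $j$ simultaneously, shows that $S'_j,B'_j,\dots,B'_{j+n-1}$ are independent for every $n$. ∎

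With finitely many types the same proof applies, and the last $B'_j$ equals $1$.

### Model III

Now a new *species* appears at each time $T_i$. It has its own immigration rate $\Delta_i$, where the $\Delta_i$ are i.i.d. positive variables independent of the $T_i$. From time $T_i$ on, it evolves independently as the process of Theorem 1 with $\Delta_i$ in place of $\theta$.

Let $\tilde Z^i(t)$ be the size of species $i$, and let $\tilde I(t)=\sum_i\tilde Z^i(t)$. By Theorem 1,
$$e^{-\eta t}\tilde Z^i(t)\to\sigma_i:=e^{-\eta T_i}G_i\quad\text{almost surely}.$$
Here the $G_i$ are i.i.d. and independent of the $T_i$, and $G_i\sim\Gamma(\Delta_i/b,c)$ given $\Delta_i$. Put $\sigma=\sum_i\sigma_i$ and $F(v)=\mathbb P(G_1\ge v)$.

By the mapping theorem, the $\sigma_i$ are the points of a Poisson process. The mean number of points in $[y,\infty)$ is $\theta\int_0^\infty F(ye^{\eta t})\,dt$, so the intensity is $\frac\theta\eta\frac{F(v)}v\,dv$. Hence
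$$
\mathbb Ee^{-u\sigma}=\exp\Big(-\frac\theta\eta\int_0^\infty(1-e^{-uv})\frac{F(v)}v\,dv\Big),\qquad
\mathbb E\sigma=\frac{\theta\,\mathbb E\Delta_1}{\eta bc}.
$$
Richard [9, Proposition 2.8 and Theorem 2.9] proves the convergence below when $\mathbb E\Delta_1<\infty$, which in his notation is $\int x^2f(x)\,dx<\infty$. The exact condition is logarithmic, as in Seneta's theorem for Galton–Watson processes with immigration. We use the same Borel–Cantelli argument (see [6, Theorem 3.1]).

**Corollary 6.** *If $\mathbb E\log^+\Delta_1<\infty$, then almost surely $e^{-\eta t}\tilde I(t)\to\sigma\in(0,\infty)$ and $(\tilde Z^i(t)/\tilde I(t))_i\to(\sigma_i/\sigma)_i$ in $\ell^1$. Otherwise $e^{-\eta t}\tilde I(t)\to\infty$ almost surely.*

*Proof.* We have $T_i/i\to1/\theta$ almost surely. For i.i.d. $\xi_i\ge0$, the Borel–Cantelli lemmas show that $\limsup\xi_i/i$ is almost surely $0$ if $\mathbb E\xi_1<\infty$, and $\infty$ otherwise.

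Suppose $\mathbb E\log^+\Delta_1<\infty$. Then $\sum_ie^{-\eta T_i}\Delta_i<\infty$ almost surely. Applying (9) to each species gives
$$
\mathbb E\Big[\sum_i\sup_te^{-\eta t}\tilde Z^i(t)\,\Big|\,(T_j,\Delta_j)_{j\ge1}\Big]
\le\frac{\mathbb EJ}{\eta}\sum_ie^{-\eta T_i}\Delta_i<\infty .
$$
Dominated convergence gives $(e^{-\eta t}\tilde Z^i(t))_i\to(\sigma_i)_i$ in $\ell^1$, which proves the first assertion.

Suppose instead that $\mathbb E\log^+\Delta_1=\infty$. By Chebyshev's inequality,
$$\mathbb P\big(G_1\ge\Delta_1/(2bc)\mid\Delta_1\big)\ge1-4b/\Delta_1,$$
so $\mathbb E\log^+G_1=\infty$. Hence $\limsup_i\sigma_i=\infty$ almost surely. Since $\liminf_te^{-\eta t}\tilde I(t)\ge\sigma_i$ for every $i$, the second assertion follows. ∎
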